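\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{oss}[defin]{Remark}
\newtheorem{ex}[defin]{Example}
\def\dimo{\noindent{\sc proof: }}
\def\eproof{\hspace*{\fill}$\Box$\medskip}

\title{Anonymous, efficient, non-manipulable random social choice:\\ three voters are too many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The members of a finite society report weak orderings, and the collective outcome is a lottery. We show that with three voters and twelve alternatives no anonymous rule is both efficient and non-manipulable in the sense of stochastic dominance. With four voters, four alternatives suffice. Neutrality is not assumed. Hence such rules exist for every set of alternatives if and only if there are at most two voters, and for every society if and only if there are at most three alternatives.
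\end{abstract}

\section{Introduction}

By the Gibbard--Satterthwaite Theorem (\cite{G73}, \cite{S}), a deterministic rule with three or more possible outcomes cannot treat the voters equally and also be immune to misrepresentation. One way around this is to choose between two alternatives only. Another is to use chance. When preferences are strict, one can draw a voter at random and select her favorite alternative. This rule is anonymous, efficient and non-manipulable (see \cite{G77}). When voters may be indifferent, its natural extension, {\bf random serial dictatorship}, can select a lottery that is stochastically dominated for the whole society.

Aziz, Brandt and Brill \cite{ABB13} asked whether some other rule has all three properties. Brandl, Brandt, Eberl and Geist \cite{BBEG} proved by computer that no {\it neutral} rule has them if there are at least four voters and four alternatives, and Brandt and Lederer \cite{BL} later found a proof that is easily checked by hand. Whether this theorem survives without neutrality is left open in \cite{BBEG}. The recent preprint \cite{PSC} obtains an impossibility without neutrality for at least eight voters and five alternatives. None of these statements covers a society of three voters.

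\bigskip
This paper determines the size of the society at which the three properties become incompatible. That size is {\bf three}, provided there are at least twelve alternatives. As far as we know, this is new even for neutral rules. We also show that neutrality can be deleted from the theorem of \cite{BBEG} with no change in its bounds of four voters and four alternatives. No computer is used.

\bigskip
Our method has points in common with the study of two alternatives by Basile, Rao and Bhaskara Rao \cite{BRR}. They describe an anonymous, non-manipulable binary rule in three steps. First they hold fixed a set of indifferent voters and read off the quota that governs the contest among the others. Then they carry this quota to further profiles by non-manipulability. Finally they compare the quotas so obtained, using anonymity. Our proofs have analogous steps inside a rule with many alternatives, and a probability takes the place of the quota. With three voters, the comparison shows that certain contests in which one voter is indifferent must end in a draw, and three simultaneous draws are inefficient. With four voters, we compare the contests with zero, one and two indifferent voters, and find that their values cannot be reconciled.

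\bigskip
Section \ref{results} states the results and Section \ref{proofs} proves them. Section \ref{comparison} compares them with the earlier impossibility theorems.

\section{Results}\label{results}

Let $V$ be a society of $n$ voters and $A$ a set of $m$ alternatives. A profile $P=(P_i)_{i\in V}$ assigns a weak ordering of $A$ to every voter. The indifference classes of an ordering are simply called its {\bf classes}, and are counted from the best one.

We write $[X_1|\dots|X_r]$ for the ordering whose first $r$ classes are $X_1,\dots,X_r$, and in which {\it all the remaining alternatives are tied in the last class}. Braces are omitted. For example, $[ab]$ puts $a$ and $b$ together above everything else, whereas $[a|b]$ puts $a$ first, $b$ second and everything else third.

A lottery $\lambda$ on $A$ is {\bf carried} by $X$ if $\lambda(X)=1$. Given an ordering, $\mu$ is {\bf at least as good} as $\lambda$ if, for every $r$, it gives the union of the first $r$ classes at least as much probability as $\lambda$ does. It is {\bf better} if moreover one of these inequalities is strict. A random social choice function ({\bf rule}, for short) $\phi$ assigns a lottery $\phi(P)$ to every profile $P$.

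\begin{defin}
A rule $\phi$ is:
\begin{itemize}
\item[] {\bf anonymous}, if permuting the voters' reports never changes the lottery;
\item[] {\bf efficient}, if at no profile $P$ is there a lottery that is at least as good as $\phi(P)$ for all voters and better for some voter;
\item[] {\bf non-manipulable}, if $\phi(Q_i,P_{-i})$ is never better than $\phi(P)$ according to $P_i$.
\end{itemize}
\end{defin}

The last two properties are also known as SD-efficiency and weak SD-strategy-proofness (see \cite{BM}, \cite{BBEG}). A lie counts as a manipulation only if it is profitable for every utility function that represents the liar's ordering.

Our main result is the following.

\begin{theo}\label{three}
If $n\ge 3$ and $m\ge 12$, no rule is anonymous, efficient and non-manipulable.
\end{theo}

One more voter brings the number of alternatives down to the least possible.

\begin{theo}\label{four}
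If $n\ge 4$ and $m\ge 4$, no rule is anonymous, efficient and non-manipulable.
\end{theo}

\begin{corol}\label{iff}
For a given $n$, anonymous, efficient, non-manipulable rules exist for all $m$ if and only if $n\le2$. For $n\ge4$, such a rule exists if and only if $m\le3$.
\end{corol}

The next example presents the profile at which efficiency fails in Theorem \ref{three}.

\begin{ex}\label{H}
{\sl Let $n=3$, read indices modulo $3$, and let $A$ contain twelve distinct alternatives $a_i,b_i,c_i,d_i$ $(i=1,2,3)$. Define the profile $H$ by
$$H_i=[\,a_i\,b_i\,c_i\;|\;a_{i-1}\,b_{i+1}\,d_{i-1}\,d_{i+1}\;|\;a_{i+1}\,].$$
Voter $i$ is indifferent between $a_i$ and $b_i$, is indifferent between $a_{i-1}$ and $b_{i+1}$, and prefers $a_{i+1}$ to $b_{i-1}$. Suppose a lottery gives positive probability to each of $b_1,b_2,b_3$. Moving the same small amount from each $b_j$ to $a_j$ makes it better for all three voters.}
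\end{ex}

An alternative is {\bf dominated} at a profile if all voters weakly prefer some other alternative to it, and one of them does so strictly. A rule is {\bf Paretian} if it always gives probability zero to dominated alternatives. Efficient rules are Paretian. This weaker property already determines the outcome at $H$.

\begin{prop}\label{rigid}
Let $n=3$ and $m\ge12$. If $\phi$ is anonymous, Paretian and non-manipulable, then $\phi(H)$ is the uniform lottery on $\{a_1,a_2,a_3,b_1,b_2,b_3\}$.
\end{prop}

\begin{oss}\label{reduce}
{\sl If some voters are held fixed at complete indifference, the rule induced on the others inherits anonymity, efficiency and non-manipulability. So it is enough to prove Theorem \ref{three} for $n=3$ and Theorem \ref{four} for $n=4$. In particular, Theorem \ref{three} follows from Proposition \ref{rigid} and Example \ref{H}.}
\end{oss}

\section{Proofs}\label{proofs}

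Non-manipulability is used through the following lemma.

\begin{lem}\label{basic}
Let $\phi$ be non-manipulable, let $\lambda=\phi(P)$, and let $\mu=\phi(Q_i,P_{-i})$.
\begin{itemize}
\item[(a)] If $\lambda$ and $\mu$ are carried by two classes $X,Y$ of $P_i$, with $X$ above $Y$, then $\lambda(X)\ge\mu(X)$. In particular, a voter maximizes the probability of a set $X$ by reporting $[X]$.
\item[(b)] If $\mu$ is carried by the first class of $P_i$, so is $\lambda$.
\item[(c)] Suppose $\lambda$ and $\mu$ are carried by three classes $X,Y,Z$ of $P_i$, listed from best to worst, and $\mu(X)\ge\lambda(X)$. Then $\lambda(Z)\le\mu(Z)$. If also $\mu(Z)=0$, then $\lambda$ and $\mu$ give the same probability to each class.
\end{itemize}
\end{lem}

\dimo If (a), (b) or the first assertion of (c) failed, $\mu$ would be better than $\lambda$ according to $P_i$. The second assertion of (c) follows from the first and from (a). \eproof

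\subsection{Three voters: shares of one third}

In this subsection and the next, $n=3$, $m\ge12$, and $\phi$ is anonymous, Paretian and non-manipulable. We denote by $T(Q)$ and $M(Q)$ the first and the second class of an ordering $Q$.

The {\bf share} of voter $i$ at $P$ is the probability that $\phi(P)$ gives to $T(P_i)$. For a permutation $\pi$ of $A$, let $\pi P$ be the profile obtained by renaming the alternatives according to $\pi$. The {\bf mean share} of $i$ at $P$ is the average of her shares at the $m!$ profiles $\pi P$.

\begin{defin}
Two orderings $Q,R$ are {\bf linked} if $T(Q)\cap T(R)$ is empty and the three sets
$$T(Q)\cap M(R),\qquad M(Q)\cap T(R),\qquad M(Q)\cap M(R)$$
are nonempty. A profile $P$ is a {\bf triangle} if its first classes are pairwise disjoint and each $T(P_i)$ contains an alternative $u_i$ that lies in the second class of both other voters.
\end{defin}

\begin{lem}\label{mean}
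At a triangle the three shares add up to $1$, and every mean share is $1/3$.
\end{lem}

\dimo Fix $u_1,u_2,u_3$ as in the definition. Given an alternative $z$, choose $i$ so that $z$ is not in the first class of either other voter. All voters weakly prefer $u_i$ to $z$. Hence $z$ is dominated, unless all voters are indifferent between $z$ and $u_i$. It follows that the shares add up to $1$, and that the lottery is carried by the first two classes of each voter.

For $\{i,j,k\}=\{1,2,3\}$, call voter $i$ {\it plain} if she reports $[u_i|u_ju_k]$. Making some voters plain gives another triangle. If at least one voter is plain, the lottery is carried by $\{u_1,u_2,u_3\}$. We note two facts.

\begin{itemize}
\item[1.] Making a voter plain does not raise her share, by Lemma \ref{basic}(a). If another voter is already plain, the lemma applies in both directions and her share is unchanged. This holds after every renaming, and hence also for mean shares.
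\item[2.] Two plain voters $j,k$ have equal mean shares. Indeed, transposing $u_j$ and $u_k$ exchanges their reports and leaves the third report as it is, and $\phi$ is anonymous.
\end{itemize}

If all voters are plain, the mean shares are $1/3$ by fact 2. If two are plain, the third has mean share $1/3$ by fact 1, and then so do the other two by fact 2. If one is plain, each of the others has mean share $1/3$ by fact 1, and therefore so does she. In general, fact 1 now shows that every mean share is at least $1/3$, and their sum is $1$. \eproof

The next lemma removes the averaging.

\begin{lem}\label{third}
Consider orderings whose second classes have at least three elements.
\begin{itemize}
\item[(a)] If two voters report such orderings $Q,R$, and these are linked, then the alternatives outside $T(Q)\cup T(R)$ have total probability at most $1/3$, whatever the third voter reports.
\item[(b)] If $P$ consists of three such orderings, pairwise linked, and $\phi(P)$ is carried by the union of their first classes, then every share at $P$ is $1/3$.
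\end{itemize}
\end{lem}

\dimo For any linked $Q,R$, with no condition on sizes, put $Z=A\setminus(T(Q)\cup T(R))$ and
$$F(Q,R)=\phi([Z],Q,R)(Z).$$
By anonymity and Lemma \ref{basic}(a), $F$ is symmetric, and $F(Q,R)$ is the largest probability that the third voter can give to $Z$. The profile $([Z],Q,R)$ is a triangle. So the average of $F(\pi Q,\pi R)$ over all $\pi$ is $1/3$.

Let $P$ be a triangle. Its orderings are pairwise linked, and the share of $i$ at $\pi P$ is at most $F(\pi P_j,\pi P_k)$. Both quantities have average $1/3$, so they are equal for every $\pi$. Taking the identity, we obtain
\begin{equation}\label{sum}
F(P_1,P_2)+F(P_1,P_3)+F(P_2,P_3)=1\qquad\mbox{for every triangle }P.
\end{equation}

For distinct $u,v,w$, the profile $([u],[v],[w])$ is a triangle. Take a fourth alternative $x$, add the equations (\ref{sum}) for $uvw$ and $uvx$, and subtract those for $uwx$ and $vwx$. This gives $F([u],[v])=F([w],[x])$. Any two pairs of alternatives are both disjoint from some third pair. So $F([u],[v])$ is constant, and by (\ref{sum}) it equals $1/3$.

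Now let $|M(Q)|\ge3$. For distinct $u,v\in M(Q)$, the profile $(Q,[u],[v])$ is a triangle, so $F(Q,[u])+F(Q,[v])=2/3$. Using three elements of $M(Q)$, we get $F(Q,[u])=1/3$ for all $u\in M(Q)$.

Finally, let $Q,R$ be as in (a), and take $u\in M(Q)\cap M(R)$. Then $(Q,R,[u])$ is a triangle, and (\ref{sum}) gives $F(Q,R)=1/3$. This proves (a). In (b), each share is at most $1/3$ by (a), and the shares add up to $1$. \eproof

\subsection{Three voters: contests with one indifferent voter}

All the orderings in this subsection have at least three alternatives in their second class.

Fix an ordering $O$ whose first class $T$ has three elements and whose second class $M$ has four. Put $L=A\setminus(T\cup M)$, so that $|L|\ge5$. We hold the third voter fixed at $O$ and let the other two disagree about $T$. For distinct $u,v\in M$ and distinct $x,y\in T$, set
\begin{equation}\label{UU}
U=[\,u\;|\;\{v,x\}\cup L\;|\;y\,],\qquad U'=[\,v\;|\;\{u,y\}\cup L\;|\;x\,].
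\end{equation}
The {\bf value of the contest} for the supporter of $x$ is
$$\gamma(u,x;v,y)=\phi(U,U',O)(x).$$
By anonymity, the probability of $y$ at this profile is $\gamma(v,y;u,x)$.

At $(U,U',O)$ the third element of $T$ is dominated by $x$, and every alternative outside $T\cup\{u,v\}$ is dominated by $u$. The three orderings are pairwise linked. By Lemma \ref{third}(b), $u$ and $v$ have probability $1/3$ each, and
\begin{equation}\label{compl}
\gamma(u,x;v,y)+\gamma(v,y;u,x)=1/3.
\end{equation}

We now carry this value to other profiles.

\begin{lem}\label{transport}
Let $Q$ be an ordering with $|T(Q)|\ge2$, $|M(Q)|\ge3$, $T(Q)\cap T=\emptyset$, and
$$T(Q)\cap M=\{v\},\qquad M(Q)\cap M=\{u\},\qquad M(Q)\cap T=\{y\}.$$
Let $x$ be any best element of $T\setminus\{y\}$ according to $Q$. If $\phi(R,Q,O)$ gives probability $1/3$ to $Z=A\setminus(T(Q)\cup T)$, then
$$\phi(R,Q,O)(y)\ge\gamma(v,y;u,x).$$
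\end{lem}

\dimo Write $\gamma=\gamma(v,y;u,x)$. Let $U,U'$ be as in (\ref{UU}), and let $z$ be the third element of $T$. Introduce the ordering
$$S=[\,Z\;|\;(T(Q)\cup T)\setminus\{y\}\,],$$
whose last class is $\{y\}$. The table gives the number of the class in which each alternative lies. Here $k\ge3$.
$$
\begin{array}{c|ccccc|ccc}
 & u & v & x & y & z & M\setminus\{u,v\} & T(Q)\setminus\{v\} & L\setminus T(Q)\\ \hline
U  & 1&2&2&3&4&4&2&2\\
S  & 1&2&2&3&2&1&2&1\\ \hline
U' & 2&1&3&2&4&4&2&2\\
Q  & 2&1&k&2&\ge k&\ge3&1&\ge2\\ \hline
O  & 2&2&1&1&1&2&\ge3&\ge3
\end{array}
$$
The orderings $S,U',O$ are pairwise linked; for $S$ and $U'$ this uses $T(Q)\setminus\{v\}\ne\emptyset$. The orderings $Q$ and $O$ are linked as well. Put
$$\mu=\phi(S,U',O),\qquad \lambda=\phi(S,Q,O).$$

\medskip\noindent
CLAIM 1: $\mu$ is carried by $\{u,v,x,y\}$, with $\mu(u)=\mu(v)=1/3$ and $\mu(x)\le1/3-\gamma$.

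At $(S,U',O)$ the alternatives of the last three columns are dominated by $u$, and $z$ is dominated by $x$. Lemma \ref{third}(b) gives $\mu(u)=\mu(v)=\mu(x)+\mu(y)=1/3$. At $(U,U',O)$ the first voter can obtain $\mu$ by reporting $S$, and this leaves the probability of $u$ at $1/3$. By Lemma \ref{basic}(c), $\gamma\le\mu(y)$. The claim follows.

\medskip\noindent
CLAIM 2: $\lambda(Z)\le1/3$ and $\lambda(y)\ge\gamma$.

Lemma \ref{third}(a), applied to $Q,O$ and to $S,O$, gives $\lambda(Z)\le1/3$ and $\lambda(T(Q))\le1/3$. At $(S,Q,O)$ the alternatives of the last three columns are dominated by $u$ or by $v$. Also $z$ is dominated by $x$, unless $Q$ ties them. So $\lambda$ and $\mu$ are both carried by classes $1$, $2$ and $k$ of $Q$. The second voter can obtain $\mu$ by reporting $U'$, and $\mu(T(Q))=1/3$. By Lemma \ref{basic}(c),
$$\lambda(x)+\lambda(z)\le\mu(x)\le1/3-\gamma.$$
The sets $Z$, $T(Q)$, $\{x,z\}$ and $\{y\}$ partition $A$. Hence $\lambda(y)\ge\gamma$.

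\medskip
Finally, at $(S,Q,O)$ the first voter can report $R$, which gives $Z$ probability $1/3\ge\lambda(Z)$. As $S$ has three classes, Lemma \ref{basic}(c) yields $\lambda(y)\le\phi(R,Q,O)(y)$. \eproof

A rule that is not neutral might try to settle a contest by the names of the alternatives. Comparing two contests at one profile excludes this.

\begin{lem}\label{draw}
Every value $\gamma(v,y;u,x)$ equals $1/6$.
\end{lem}

\dimo Let $u,v,u',v'$ be the four elements of $M$, in any order, and let $y,y'\in T$ be distinct. Choose distinct $\ell,\ell',\ell''\in L$ with $\ell''$ in the last class of $O$. Set
$$Q=[\,v\,\ell\;|\;u\,y\,\ell'\,\ell''\,],\qquad Q'=[\,v'\,\ell'\;|\;u'\,y'\,\ell\,\ell''\,].$$
The orderings $Q',Q,O$ are pairwise linked. At $(Q',Q,O)$, every alternative outside the three first classes is dominated: $u$ by $v$, $u'$ by $v'$, $\ell''$ by $\ell$, and the remaining ones by $y$. So every share is $1/3$, by Lemma \ref{third}(b).

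Lemma \ref{transport} now applies to $Q$ and, by anonymity, to $Q'$. Note that $Q$ ties the two elements of $T\setminus\{y\}$, and $Q'$ ties those of $T\setminus\{y'\}$. Since $y$ and $y'$ together have probability at most $1/3$,
\begin{equation}\label{two}
\gamma(v,y;u,x)+\gamma(v',y';u',x')\le1/3\qquad\mbox{for all }x\in T\setminus\{y\},\ x'\in T\setminus\{y'\}.
\end{equation}
Write $T=\{x,y,z\}$. Apply (\ref{two}) twice, exchanging $u'$ and $v'$ the second time:
$$\gamma(v,y;u,x)+\gamma(v',x;u',z)\le1/3,\qquad \gamma(v,y;u,x)+\gamma(u',z;v',x)\le1/3.$$
Adding these and using (\ref{compl}), we get $\gamma(v,y;u,x)\le1/6$. This holds for every value, so (\ref{compl}) forces equality. \eproof

\noindent{\bf Completion of the proof of Proposition \ref{rigid} and Theorem \ref{three}}:

For the profile of Example \ref{H} we have
$$T(H_i)\cap M(H_{i+1})=\{a_i\},\quad T(H_i)\cap M(H_{i-1})=\{b_i\},\quad M(H_{i-1})\cap M(H_{i+1})=\{d_i\}.$$
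So its orderings are pairwise linked. The alternative $d_i$ is dominated by $a_{i+1}$, and any alternative beyond the twelve is dominated too. By Lemma \ref{third}(b), every share at $H$ is $1/3$.

Apply Lemmas \ref{transport} and \ref{draw} with $O=H_i$. Taking $Q=H_{i+1}$ gives $\phi(H)(a_i)\ge1/6$, and taking $Q=H_{i-1}$ gives $\phi(H)(b_i)\ge1/6$. These six inequalities prove the Proposition. Theorem \ref{three} follows by Remark \ref{reduce}. \eproof

\subsection{Four voters: contests with zero, one and two indifferent voters}

From now on $n=4$ and $m\ge4$. We suppose that $\phi$ is anonymous, efficient and non-manipulable, and we look for a contradiction.

For distinct $a,b$, let $g_{ab}(k,l)$ be the probability of $a$ when $k$ voters report $[a|b]$, $l$ voters report $[b|a]$, and the others report $[ab]$.

\begin{lem}\label{binary}
\begin{itemize}
\item[(a)] Suppose that at $P$ all alternatives other than $a,b$ are dominated, $k$ voters prefer $a$ to $b$, $l$ voters prefer $b$ to $a$, and the others report $[ab]$. Then $\phi(P)(a)=g_{ab}(k,l)$.
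\item[(b)] For $1\le k\le3$, the number $g_{ab}(k,4-k)$ does not depend on $a$ and $b$. In particular, $g_{ab}(2,2)=1/2$.
\end{itemize}
\end{lem}

\dimo (a) By transitivity, every other alternative is dominated by $a$ or by $b$. Let the $k+l$ voters switch, one at a time, to $[a|b]$ or $[b|a]$ according to their preference. The dominations persist. By Lemma \ref{basic}(a), used in both directions, no switch changes the lottery.

(b) Let $w$ be the probability of $a$ when $k$ voters report $[a]$ and the others report $[A\setminus\{a\}]$. If the second group switches to $[b|a]$, the probability of $a$ cannot fall, by Lemma \ref{basic}(a). If instead the first group switches to $[a|b]$, it cannot rise. At both resulting profiles, $b$ dominates every alternative other than $a,b$, so (a) applies. Hence $g_{ab}(k,4-k)=w$, which does not depend on $b$. Since $g_{ab}(k,4-k)=1-g_{ba}(4-k,k)$, it does not depend on $a$ either. \eproof

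We shall need the weight of a lone supporter of $a$ when zero, one or two voters are indifferent:
$$t=g_{ab}(1,3),\qquad \sigma(a,b)=g_{ab}(1,2),\qquad \rho(a,b)=g_{ab}(1,1).$$
By anonymity, $\rho(a,b)+\rho(b,a)=1$.

Fix four alternatives. A {\bf frame} $f=(a,b,c,d)$ is one of their $24$ arrangements. We use three involutions of the set of frames:
$$\alpha f=(a,b,d,c),\qquad \beta f=(b,a,d,c),\qquad \varepsilon f=(a,c,b,d).$$
With a frame $f$ we associate the profiles
\begin{align*}
Q^0(f)&=([ab],\,[ac],\,[bc],\,[ad]),\\
Q^1(f)&=([ab],\,[ac],\,[bc|a],\,[ad]),\\
Q^2(f)&=([ab|c],\,[ac|b],\,[bc],\,[ad]).
\end{align*}
At each of them, $a$ dominates every alternative outside $\{a,b,c\}$. Let $K_s$ be the set of frames $f=(a,b,c,d)$ such that $c$ has probability zero at $Q^s(f)$.

\begin{lem}\label{cover}
Each of the sets
$$K_1\cup\alpha K_0,\qquad K_1\cup\alpha K_1,\qquad K_2\cup\beta K_0,\qquad K_2\cup\beta K_2$$
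contains all the frames.
\end{lem}

\dimo Start from the profile $([bd],[ac],[bc],[ad])$. For a nonempty $J\subseteq\{1,2,3\}$, obtain $R^J(f)$ by refining the reports of the voters in $J$: voter 1 to $[bd|a]$, voter 2 to $[ac|b]$, voter 3 to $[bc|a]$. The lottery $\frac12a+\frac12b$ is at least as good as $\frac12c+\frac12d$ for all voters, and better for those in $J$. By efficiency, $c$ or $d$ has probability zero at $R^J(f)$.

Suppose that $c$ does, so that the lottery is carried by $\{a,b,d\}$. By Lemma \ref{basic}(b), this remains true when voter 1 switches to $[abd]$. Now $a$ dominates $d$, so the lottery is carried by $\{a,b\}$. This in turn remains true when voter 1 switches to $[ab]$ or to $[ab|c]$. Therefore
$$f\in K_0\mbox{ if }J=\{1\},\qquad f\in K_1\mbox{ if }J=\{3\}\mbox{ or }\{1,3\},\qquad f\in K_2\mbox{ if }J=\{2\}\mbox{ or }\{1,2\}.$$

Suppose instead that $d$ has probability zero. Then $d$ is the third entry of both $\alpha f$ and $\beta f$, and the same argument applies to these frames. Indeed, up to the order of the voters,
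\begin{align*}
R^{\{3\}}(f)&=R^{\{1\}}(\alpha f), & R^{\{1,3\}}(f)&=R^{\{1,3\}}(\alpha f),\\
R^{\{2\}}(f)&=R^{\{1\}}(\beta f), & R^{\{1,2\}}(f)&=R^{\{1,2\}}(\beta f).
\end{align*}
These four profiles give the four assertions. \eproof

\begin{lem}\label{level0}
$t=0$.
\end{lem}

\dimo Assume $t>0$. Then $a$ cannot have probability $1$ at $Q^s(f)$. If it did, it would keep probability $1$ when voters 1, 2 and 4 switch to $[a|b]$, and Lemma \ref{binary}(a) would give $t=0$.

The profiles $Q^s(f)$ and $Q^s(\varepsilon f)$ differ only by an exchange of voters 1 and 2. If both $f$ and $\varepsilon f$ were in $K_s$, both $b$ and $c$ would have probability zero at $Q^s(f)$, which we have just excluded. So $K_s$ and $\varepsilon K_s$ are disjoint, and $|K_s|\le12$.

Each union in Lemma \ref{cover} is therefore a partition into two sets of $12$ frames. The first two give $K_0=K_1$, and the last two give $K_0=K_2$. Moreover, each of $\alpha,\beta,\varepsilon$ exchanges this common set with its complement. The same is then true of $(\beta\alpha\varepsilon)^3$, a product of nine such maps. But $\beta\alpha\varepsilon$ sends $(a,b,c,d)$ to $(c,a,b,d)$, so its cube is the identity. This is a contradiction. \eproof

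We pass from no indifferent voter to one.

\begin{lem}\label{level1}
For each of the four alternatives $a$, at least two of the other three alternatives $x$ satisfy $\sigma(x,a)=0$.
\end{lem}

\dimo Among the other three, let $b$ minimize $\sigma(\cdot,a)$. Since $K_1\cup\alpha K_1$ contains all frames, we can name the remaining two so that $(a,b,c,d)\in K_1$. Consider
$$P=([ab],[ac],[bc|a],[ad]),\qquad P'=([a|b],[ac],[bc|a],[ad]).$$
Then $\phi(P)=(1-p)a+pb$ for some $p$, and $\phi(P')$ is carried by $\{a,b,c\}$. The outcomes of the deviations of voters 2 and 3 below are computed by Lemma \ref{binary}(a).

If voter 2 reports $[a|b]$ at $P$, then $b$ dominates $c$, and $a$ gets probability $1-\sigma(b,a)$. By Lemma \ref{basic}(a), $p\le\sigma(b,a)$.

If voter 3 reports $[c|a]$, at $P$ or at $P'$, then $a$ dominates $b$, and $c$ gets probability $\sigma(c,a)$. By Lemma \ref{basic}(a), the probability of $a$ is at most $1-\sigma(c,a)$ at both $P$ and $P'$. In particular $\sigma(c,a)\le p$. The choice of $b$ now gives
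$$p=\sigma(b,a)=\sigma(c,a).$$

Thus $\phi(P')(a)\le1-p$, while at $P'$ voter 1 can obtain $(1-p)a+pb$ by reporting $[ab]$. By Lemma \ref{basic}(c), $\phi(P')=(1-p)a+pb$. On the other hand, if voter 2 reports $[a|b]$ at $P'$, then $a$ gets probability $1-t=1$. By Lemma \ref{basic}(b), $\phi(P')$ is carried by $\{a,c\}$. Hence $p=0$. \eproof

\noindent{\bf Completion of the proof of Theorem \ref{four}}:

By Lemma \ref{level1}, $\sigma$ vanishes on at least eight ordered pairs of the four alternatives. There are only six unordered pairs, so $\sigma(a,b)=\sigma(b,a)=0$ for some $a,b$. Name them so that $\rho(b,a)\ge1/2$. By Lemma \ref{level1} again, there is $c\notin\{a,b\}$ with $\sigma(c,a)=0$. For an ordering $R$, put
$$W(R)=([ab],\,[ac],\,[c|b],\,R).$$
As before, outcomes of deviations are computed by Lemma \ref{binary}.

\medskip\noindent
CLAIM 1: $a$ has probability $1$ at $W([a])$.

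Consider $([ab],[ac],[bc],[a])$. Voter 2 obtains $a$ with certainty by reporting $[a|b]$, because $\sigma(b,a)=0$. Voter 1 does so by reporting $[a|c]$, because $\sigma(c,a)=0$. So the lottery is carried by both $\{a,c\}$ and $\{a,b\}$, and $a$ has probability $1$. By Lemma \ref{basic}(a), no report of voter 3 gives positive probability to $\{b,c\}$. At $W([a])$ every alternative outside $\{a,b,c\}$ is dominated by $a$, and the claim follows.

\medskip\noindent
CLAIM 2: $\phi(W([ab]))$ is carried by $\{a,b\}$ and gives $b$ probability at least $1/2$.

The first part follows from Claim 1 and Lemma \ref{basic}(b). If voter 3 reports $[b|a]$, then $a$ dominates $c$, and $b$ gets probability $\rho(b,a)\ge1/2$. The second part now follows from Lemma \ref{basic}(a).

\medskip\noindent
CLAIM 3: $\phi(W([b|a]))=\frac12a+\frac12b$.

If voter 2 reports $[c|b]$, then $b$ dominates $a$, and $c$ gets probability $g_{cb}(2,2)=1/2$. So at $W([b|a])$ the set $\{a,c\}$ has probability at least $1/2$, and $b$ has probability at most $1/2$. Voter 4 can obtain the lottery of Claim 2 by reporting $[ab]$. By Lemma \ref{basic}(c) the two lotteries coincide, which proves the claim.

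\medskip
At $W([b|a])$, let voter 3 report $[b|a]$. Then $a$ dominates $c$, and $a$ gets probability $\sigma(a,b)=0$. So $b$ is selected with certainty. According to her ordering $[c|b]$, this is better than $\frac12a+\frac12b$, which contradicts non-manipulability. \eproof

\noindent{\sc proof} {\bf of Corollary \ref{iff}}:

The negative parts are Theorems \ref{three} and \ref{four}. For the positive parts, take random serial dictatorship. The voters are put in a uniformly random order, each in turn keeps only her best alternatives among those still available, and a final tie is broken uniformly. This rule is anonymous and non-manipulable, and it is efficient when $m\le3$ (see \cite[Section 3]{BBEG}).

It is also efficient when $n\le2$. This is clear for one voter, and for two voters whose first classes meet. If the two first classes are disjoint, each gets probability $1/2$, placed on the other voter's best alternatives in it. A lottery that is at least as good for both voters must also give $1/2$ to each first class, and so it is better for neither. \eproof

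\section{Comparison with earlier impossibility theorems}\label{comparison}

The table lists the symmetry assumptions and the sizes under which an impossibility is obtained.

\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Result & Symmetry assumed & Voters & Alternatives\\ \hline
\cite{BBEG}, \cite{BL} & anonymity and neutrality & $\ge4$ & $\ge4$\\ \hline
\cite[Corollary 2]{PSC} & equity, as defined there & $\ge8$ & $\ge5$\\ \hline
Theorem \ref{four} & anonymity & $\ge4$ & $\ge4$\\ \hline
Theorem \ref{three} & anonymity & $\ge3$ & $\ge12$\\ \hline
\end{tabular}
\end{center}

Theorem \ref{four} contains the theorem of \cite{BBEG}. The preprint \cite{PSC} also treats other fairness conditions and a weaker notion of strategy-proofness, so our theorems do not contain its results.\footnote{Only part of \cite{PSC} was available to us, and our comparison of sizes refers to the corollary quoted.} What we add is the exact number of voters at which the conflict begins and, from four voters on, the exact number of alternatives. For three voters, an impossibility was known for anonymous and neutral rules under the stronger notions of efficiency and strategy-proofness based on pairwise comparison of lotteries \cite{ABB14}.

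\bigskip
Several ingredients are borrowed. The indexing of contests by the number of indifferent voters, in the proof of Theorem \ref{four}, follows \cite{BRR}, although no theorem of that paper is invoked. Lemma \ref{binary}(b) is a version of the contagion argument familiar from proofs of Arrow's Theorem. The exchange of $\frac12c+\frac12d$ for $\frac12a+\frac12b$ in Lemma \ref{cover} is the standard witness to the inefficiency of random serial dictatorship (\cite{ABB13}, \cite{BBEG}). Example \ref{H} uses its analogue for three voters, and we claim no novelty for that pattern. Lemma \ref{level0} is close to the computer-aided theorem of Brandl, Brandt, Peters and Stricker \cite{BBPS}: for dichotomous preferences, six voters and four alternatives, no efficient and strategy-proof rule guarantees every voter a positive share.

\bigskip
Our two theorems rest on different obstacles. With four voters, efficiency forces the rule to ignore a lone dissenter (Lemma \ref{level0}), and this leads to a manipulation. With three voters the proof deprives nobody of power, since at the profile $H$ every voter has a share of exactly one third. The obstacle is that anonymity and non-manipulability force the same lottery at $H$ as random serial dictatorship, and all three voters would prefer another one.

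\bigskip
We do not claim that twelve is the least number of alternatives for which Theorem \ref{three} holds. The only pairs $(n,m)$ not decided in this paper are those with $n=3$ and $4\le m\le11$.

\end{document}
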